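\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\bf Unitary orbits between $f(A+B)$ and $f(A)+f(B)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
In 2007 Bourin and Uchiyama bounded $f(A+B)$ by $f(A)+f(B)$ in symmetric norms, and Aujla and Bourin bounded it by a sum $Uf(A)U^*+Vf(B)V^*$ in the operator order. We merge the two theorems: for positive semidefinite $A$, $B$ and a non-negative concave function $f$ on $[0,\infty)$, there are unitaries $U$, $V$ such that
$$
f(A+B)\le Uf(A)U^*+Vf(B)V^*\prec f(A)+f(B),
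$$
where $\prec$ is majorization. This holds for any number of summands, and the reversed chain holds for non-negative convex functions vanishing at $0$. The analogue for moduli of Hermitian matrices is false. With isometries in place of unitaries there is a version for arbitrary matrices, which contains
$$
\|f(|A+B|)\|^2\le \|f(|A|)+f(|B|)\|\;\|f(|A^*|)+f(|B^*|)\|
$$
for all symmetric norms.

\medskip\noindent Mathematics subject classification: 15A42, 15A60, 47A30}

\section{A chain of subadditivity inequalities}

Unless another size is indicated, matrices are complex and act on a Hilbert space $\mathcal H$ of dimension $n$. The eigenvalues of a Hermitian $X$ are $\lambda_1(X)\ge\dots\ge\lambda_n(X)$, and $\|\cdot\|_{(k)}$ is the Ky Fan $k$-norm. For $X,Y\ge0$ we write $X\prec_w Y$ if $\|X\|_{(k)}\le\|Y\|_{(k)}$ for every $k$, or equivalently if $\|X\|\le\|Y\|$ for every symmetric (unitarily invariant) norm. We write $X\prec Y$ if moreover $\Tr X=\Tr Y$. Our main result is:

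\begin{theorem}\label{concave}
Let $A_1,\dots,A_m\ge0$ and let $f:[0,\infty)\to[0,\infty)$ be concave. There exist unitaries $U_1,\dots,U_m$ such that
$$
f\Big(\sum_i A_i\Big)\ \le\ \sum_i U_if(A_i)U_i^*\ \prec\ \sum_i f(A_i).
$$
\end{theorem}

Deleting the middle term leaves the theorem of Bourin and Uchiyama [7, Theorem 1.1 and the end of Section 2], due to Ando and Zhan [1] for operator concave $f$: under the same assumptions,
\begin{equation}\label{BU}
f\Big(\sum_i A_i\Big)\prec_w\sum_i f(A_i).
\end{equation}
Deleting the last term leaves the theorem of Aujla and Bourin [3]. Both results have been refined recently. Bourin and Lee [6] showed that a weak majorization such as \eqref{BU} can be written as an operator inequality with an average of $n$ unitary conjugates. Aouichaoui and Lee [2] showed that, for two summands, the Aujla--Bourin unitaries can be chosen with $U_1f(A_1)U_1^*\le f(A_1+A_2)$. Neither refinement compares the Aujla--Bourin bound with $\sum f(A_i)$.

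Theorem \ref{concave} says that a single choice of unitaries gives the operator inequality without increasing any symmetric norm of the sum. This is not a formal consequence of the two older theorems: in Example \ref{ex} both of their conclusions hold and the chain fails. The middle term can be taken to depend, up to unitary congruence, only on the eigenvalues of the $f(A_i)$ and of $f(\sum A_i)$. It therefore gives lower bounds for $\|\sum f(A_i)\|$ that sharpen \eqref{BU}; see Corollary \ref{weyl}.

The convex counterpart of \eqref{BU}, due to Kosem [11], has a similar refinement:

\begin{theorem}\label{convex}
Let $A_1,\dots,A_m\ge0$ and let $g:[0,\infty)\to[0,\infty)$ be convex with $g(0)=0$. There exist unitaries $U_1,\dots,U_m$ such that
$$
\sum_i g(A_i)\ \prec\ \sum_i U_ig(A_i)U_i^*\ \le\ g\Big(\sum_i A_i\Big).
$$
\end{theorem}

Section 2 proves these theorems. We apply \eqref{BU}, or its trace case, to auxiliary matrices acting on subspaces, and then assemble the unitaries block by block from Klyachko's theorem. For standard facts on majorization we refer to [4].

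Section 3 drops positivity. The chain then breaks down in dimension $n$ but survives in dimension $2n$. This refines Bourin's extension of \eqref{BU} to normal matrices [5] and yields an inequality for block-matrices.

\section{Proof of Theorems 1.1--1.2 and related results}

We write $X_M$ for the compression of $X$ onto a subspace $M$, and $[k]=\{1,\dots,k\}$. For $x\in\mathbb R^n$ and $J\subset[n]$ we put $x(J)=\sum_{j\in J}x_j$ and $J^c=[n]\setminus J$. The functions $f$ and $g$ above are necessarily nondecreasing.

Our first lemma is an operator form of the classical trace estimate of Hersch and Zwahlen (see [9]). Its point is that one matrix serves for all monotone functions. Compressions onto such subspaces are also used by Zhou [14] to pass from majorizations to unitary orbits.

\begin{lemma}\label{compress}
Let $A$ be Hermitian, with eigenvalues $a_1\ge\dots\ge a_n$ and orthonormal eigenvectors $e_1,\dots,e_n$. Let $M$ be a subspace and let $J\subset[n]$ with $|J|=\dim M$.
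\begin{itemize}
\item[\rm(a)] Suppose that $\dim(M\cap\spn\{e_j,\dots,e_n\})\ge|J\cap[j,n]|$ for all $j$. Then some Hermitian $A^\sharp$ on $M$, with eigenvalues $(a_j)_{j\in J}$, satisfies $h(A)_M\le h(A^\sharp)$ for all nondecreasing $h$.
\item[\rm(b)] Suppose that $\dim(M\cap\spn\{e_1,\dots,e_j\})\ge|J\cap[1,j]|$ for all $j$. Then some Hermitian $A^\flat$ on $M$, with eigenvalues $(a_j)_{j\in J}$, satisfies $h(A^\flat)\le h(A)_M$ for all nondecreasing $h$.
\item[\rm(c)] The pair $(M,J)$ meets the assumption of {\rm(a)} if and only if $(M^\perp,J^c)$ meets that of {\rm(b)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Starting with the largest index, choose orthonormal vectors $\xi_j\in M\cap\spn\{e_j,\dots,e_n\}$, $j\in J$, and set $A^\sharp=\sum_{j\in J} a_j\xi_j\xi_j^*$. Let $P_k$ and $Q_k$ be the projections onto $\spn\{e_j:j\le k\}$ and $\spn\{\xi_j:j\le k\}$. The positive contraction $(P_k)_M$ annihilates $\xi_j$ for $j>k$, so $(P_k)_M\le Q_k$. Now
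$$
h(A)=h(a_n)\mathbf 1+\sum_{k<n}\big(h(a_k)-h(a_{k+1})\big)P_k
$$
has non-negative coefficients in front of the $P_k$, and $h(A^\sharp)$ is given by the same formula with $Q_k$ in place of $P_k$.

Part (b) is (a) applied to $-A$. Part (c) follows from the identity $\dim(M^\perp\cap F)=\dim F-\dim M+\dim(M\cap F^\perp)$.
\end{proof}

Next we recall Horn's inequalities. A {\it system of flags} in $\mathcal H$ consists of a chain of subspaces $F_1\subset\dots\subset F_n$ with $\dim F_j=j$, and of $m$ chains $G^i_1\supset\dots\supset G^i_n$ with $\dim G^i_j=n-j+1$. Let $(I;K)=(I_1,\dots,I_m;K)$ be subsets of $[n]$ of the same cardinality $r$, $0\le r\le n$. A subspace $M$ of dimension $r$ {\it fits} $(I;K)$ if, for all $i$ and $j$,
$$
\dim(M\cap G^i_j)\ge|I_i\cap[j,n]|,\qquad \dim(M\cap F_j)\ge|K\cap[1,j]|.
$$
The {\it type} $(I(M);K(M))$ of $M$ is the unique tuple for which all of these are equalities. These sets increase with $M$. We call $(I;K)$ a {\it Horn tuple} if, for every system of flags, some subspace fits it. Given Hermitian $B_1,\dots,B_m$, we set
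$$
\beta(I)=\sum_i\sum_{j\in I_i}\lambda_j(B_i),\qquad
\beta(I^c)=\sum_i\sum_{j\notin I_i}\lambda_j(B_i).
$$
Two known facts will be used.

\medskip\noindent
{\bf (H1)} {\it There is a system of flags for which the type of every subspace is a Horn tuple.}

\medskip\noindent
Indeed, the Grassmannian is projective, so the systems for which a given tuple is fitted by some subspace form a Zariski closed set. This set is proper unless the tuple is Horn, and finitely many proper closed sets cannot cover the irreducible variety of all systems.

\medskip\noindent
{\bf (H2)} {\it Real numbers $\gamma_1\ge\dots\ge\gamma_n$ are the eigenvalues of $\sum U_iB_iU_i^*$ for some unitaries $U_i$ if and only if $\gamma(K)\le\beta(I)$ for all Horn tuples, with equality when $K=[n]$.}

\medskip\noindent
Necessity follows by taking traces in Lemma \ref{compress}. Sufficiency is Klyachko's theorem [10], see also [9]. The tuples used there come from non-vanishing products of Schubert classes, so they are Horn tuples in our sense.

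The next proposition produces the unitaries in both theorems. It is modelled on the Harder--Narasimhan filtration, and also on Fujishige's construction of the optimal base of a polymatroid [8].

\begin{proposition}\label{split}
Let $B_1,\dots,B_m$ be Hermitian and let $w_1\ge\dots\ge w_n$ be continuous real functions on $[0,\infty)$. Assume that, for every Horn tuple,
$$
\sum_{j\in K}w_j(0)\le\beta(I)\qquad\text{and}\qquad
\sum_{j\notin K}w_j(\eta)\ge\beta(I^c)\ \text{ for all large }\eta.
$$
Then there are unitaries $U_i$ and numbers $\eta_1,\dots,\eta_n\ge0$ such that:
\begin{itemize}
\item[\rm(i)] the numbers $z_j=w_j(\eta_j)$ are, in some order, the eigenvalues of $\sum U_iB_iU_i^*$;
\item[\rm(ii)] for every real $\theta$ there is a Horn tuple $(I;K)$ with $K=\{j:\eta_j\le\theta\}$ and $z(K)=\beta(I)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix flags as in (H1), and define for each subspace $M$
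$$
\delta(M,\eta)=\beta(I(M))-\sum_{j\in K(M)}w_j(\eta).
$$
We construct subspaces $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_q=\mathcal H$ and numbers $0=\theta_0\le\theta_1\le\dots\le\theta_q$ such that, for $s\ge1$,
\begin{equation}\label{stable}
\delta(M,\theta_s)\ge\delta(M_{s-1},\theta_s)=\delta(M_s,\theta_s)\qquad\text{for all }M\supset M_{s-1}.
\end{equation}
Suppose that $M_{s-1}\ne\mathcal H$ and $\theta_{s-1}$ have been found, and put
$$
\varphi(\eta)=\min_{M\supsetneq M_{s-1}}\{\delta(M,\eta)-\delta(M_{s-1},\eta)\}.
$$
There are finitely many types, so $\varphi$ is continuous. We have $\varphi(\theta_{s-1})\ge0$, by the first assumption if $s=1$ and by the previous step otherwise. Taking $M=\mathcal H$, the second assumption gives $\varphi(\eta)\le0$ for large $\eta$. Let $\theta_s\ge\theta_{s-1}$ be a zero of $\varphi$ and let $M_s$ attain the minimum there. Then \eqref{stable} holds.

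Put $K^s=K(M_s)\setminus K(M_{s-1})$ and $I^s_i=I_i(M_s)\setminus I_i(M_{s-1})$. The images of $M_s\cap F_j$ and $M_s\cap G^i_j$ form a system of flags in $M_s/M_{s-1}$, whose steps are labelled by $K^s$ and $I^s_i$. Let $M_{s-1}\subset M\subset M_s$. Then $M/M_{s-1}$ meets the image of $M_s\cap F_j$ in the image of $M\cap F_j$, which has dimension $\dim(M\cap F_j)-\dim(M_{s-1}\cap F_j)$, and likewise for $G^i_j$. Hence, with these labels, the type of $M/M_{s-1}$ consists of the sets $I_i(M)\setminus I_i(M_{s-1})$ and $K(M)\setminus K(M_{s-1})$.

We claim that the decreasing lists $(\lambda_j(B_i))_{j\in I^s_i}$ and $(w_j(\theta_s))_{j\in K^s}$ satisfy (H2) in dimension $|K^s|$. Given a Horn tuple in this dimension, choose a subspace $M/M_{s-1}$ that fits it. Replacing the tuple by the type of this subspace can only increase the left side of Horn's inequality and decrease the right side. For the type, the inequality reads $\delta(M,\theta_s)\ge\delta(M_{s-1},\theta_s)$, with equality when $M=M_s$. So the claim follows from \eqref{stable}.

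Thus there are Hermitian $C_{i,s}$ with eigenvalues $(\lambda_j(B_i))_{j\in I^s_i}$ such that $\sum_iC_{i,s}$ has eigenvalues $(w_j(\theta_s))_{j\in K^s}$. Set $\eta_j=\theta_s$ for $j\in K^s$. Since $\bigoplus_sC_{i,s}$ is unitarily congruent to $B_i$, we get (i). For (ii), take the type of $M_s$, where $s\ge1$ is the last index with $\theta_s\le\theta$, or $s=0$ if there is none, and add up the traces of the first $s$ blocks.
\end{proof}

For $X\ge0$ and $\theta\ge0$, let
$$
\Phi_\theta(X)=\sum_j\max\{\lambda_j(X),\theta\}=\Tr X+\Tr(\theta-X)_+ .
$$
Recall that $X\prec_wY$ if and only if $\Phi_\theta(X)\le\Phi_\theta(Y)$ for all $\theta\ge0$. We now show that, among the sums $\sum U_iB_iU_i^*$ dominating a given matrix, there is a least one for majorization.

\begin{proposition}\label{least}
Let $X,B_1,\dots,B_m\ge0$ and $x_j=\lambda_j(X)$. Assume that $x(K)\le\beta(I)$ for all Horn tuples. Then there is a sum $Z=\sum U_iB_iU_i^*\ge X$, with $U_i$ unitary, such that for all $\theta\ge0$
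\begin{equation}\label{formula}
\Phi_\theta(Z)=\max_{(I;K)\ {\rm Horn}}\Big\{\sum_{j\in K}\max\{x_j,\theta\}+\beta(I^c)\Big\}.
\end{equation}
If $Z'=\sum V_iB_iV_i^*$ with $V_i$ unitary, and if $\mu\ge1$ satisfies $x_j\le\mu\lambda_j(Z')$ for all $j$, then $Z\prec_w\mu Z'$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{split} with $w_j(\eta)=\max\{x_j,\eta\}$, and let $Z$ be the resulting sum. As $z_j\ge x_j$ for all $j$, also $\lambda_j(Z)\ge x_j$. Multiplying all the $U_i$ on the left by one unitary, we may assume $Z\ge X$.

Given $\theta$, take the tuple $(I;K)$ of (ii). For $j\in K$ we have $\max\{z_j,\theta\}=\max\{x_j,\theta\}$. For $j\notin K$ we have $z_j>\theta$, and $z(K^c)=\Tr Z-\beta(I)=\beta(I^c)$. So $\Phi_\theta(Z)$ equals one of the expressions in braces in \eqref{formula}.

Now let $Z'$ and $\mu$ be as stated. For any Horn tuple, (H2) gives $\beta(I^c)\le\sum_{j\notin K}\lambda_j(Z')\le\sum_{j\notin K}\mu\lambda_j(Z')$. Hence each expression in braces is at most $\Phi_\theta(\mu Z')$. This proves the last assertion and, with $Z'=Z$ and $\mu=1$, it completes \eqref{formula}.
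\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{concave}]
Put $T=\sum A_i$, $B_i=f(A_i)$, $S=\sum B_i$ and $x_j=f(\lambda_j(T))$. It is enough to prove that, for every Horn tuple and every $\theta\ge0$,
\begin{equation}\label{key}
\sum_{j\in K}\max\{x_j,\theta\}+\beta(I^c)\le\Phi_\theta(S).
\end{equation}
Indeed, for $\theta=0$ this says $x(K)\le\beta(I)$, so Proposition \ref{least} applies to $X=f(T)$. Then \eqref{formula} and \eqref{key} give $Z\prec_wS$, and $\Tr Z=\Tr S$.

Inequality \eqref{key} is clear if $K$ is empty. Otherwise, let $F_j$ be spanned by the first $j$ eigenvectors of $T$, let $G^i_j$ be spanned by the last $n-j+1$ eigenvectors of $A_i$, and let $M$ fit $(I;K)$. Lemma \ref{compress} provides positive matrices $T^\flat$ and $A_i^\sharp$ on $M$, with eigenvalues $(\lambda_j(T))_{j\in K}$ and $(\lambda_j(A_i))_{j\in I_i}$, such that
$$
T^\flat\le T_M\le\sum_iA_i^\sharp
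\qquad\text{and}\qquad
S_M\le R:=\sum_if(A_i^\sharp).
$$
By Weyl's monotonicity principle, and by \eqref{BU} applied to the $A_i^\sharp$,
$$
f(T^\flat)\prec_wf\Big(\sum_iA_i^\sharp\Big)\prec_wR.
$$
Since $\Tr R=\beta(I)$, we obtain
\begin{align*}
\sum_{j\in K}\max\{x_j,\theta\}&\le\beta(I)+\Tr(\theta-R)_+\\
&\le\beta(I)+\Tr(\theta-S_M)_+\le\beta(I)+\Tr(\theta-S)_+,
\end{align*}
the last step by interlacing. Adding $\beta(I^c)=\Tr S-\beta(I)$ gives \eqref{key}.
\end{proof}

Theorem \ref{convex} calls for a sum that is large for majorization, and \eqref{key} must be replaced by a different estimate.

\begin{lemma}\label{keyconvex}
In the setting of Theorem \ref{convex}, put $T=\sum A_i$, $t_j=\lambda_j(T)$, $x_j=g(t_j)$, $B_i=g(A_i)$ and $S=\sum B_i$. For every Horn tuple:
\begin{itemize}
\item[\rm(i)] $\beta(I^c)\le x(K^c)$;
\item[\rm(ii)] if $1\le k\le n$ and $K\subset[k]$, then $\|S\|_{(k)}\le\beta(I)+x([k]\setminus K)$.
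\end{itemize}
\end{lemma}

\begin{proof}
On any finite subset of $[0,\infty)$, $g$ agrees with a non-negative combination of the functions $h_c(t)=(t-c)_+$, $c\ge0$. The trace case of \eqref{BU} for $f(t)=\min\{t,c\}=t-h_c(t)$ therefore gives Rotfel'd's inequality, $\sum\Tr g(Y_i)\le\Tr g(\sum Y_i)$ for $Y_i\ge0$.

(i) Take the flags used in the proof of Theorem \ref{concave}, and let $M$ fit $(I;K)$. By Lemma \ref{compress} there are $A_i^\flat$ and $T^\sharp$ on $M^\perp$, with eigenvalues indexed by $I_i^c$ and $K^c$, such that $\sum A_i^\flat\le T_{M^\perp}\le T^\sharp$. Hence
$$
\beta(I^c)=\sum_i\Tr g(A_i^\flat)\le\Tr g\Big(\sum_i A_i^\flat\Big)\le\Tr g(T^\sharp)=x(K^c).
$$

(ii) Put $L=[k]\setminus K$, and let $E$ be spanned by the first $k$ eigenvectors of $S$. Keep the flags $G^i$. For $j\le k$, let $F_j$ now be spanned by the first $j$ eigenvectors of $T_E$, and complete this flag arbitrarily. Let $M$ fit $(I;K)$ for this new system. Since $K\subset[k]$, we have $M\subset E$. Put $D=E\ominus M$. Lemma \ref{compress}(b) for $T_E$ gives $\Tr T_M\ge\sum_{j\in K}\lambda_j(T_E)$, so
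\begin{equation}\label{zero}
\Tr T_D\le\sum_{j\in L}\lambda_j(T_E)\le t(L).
\end{equation}
Let $A_i^\flat$ be given by Lemma \ref{compress} on $M^\perp=D\oplus E^\perp$, with eigenvalues indexed by $I_i^c$. Then
\begin{align*}
\|S\|_{(k)}=\Tr S-\Tr S_{E^\perp}&\le\Tr S-\sum_i\Tr g(A_i^\flat)_{E^\perp}\\
&=\beta(I)+\sum_i\Tr g(A_i^\flat)_D .
\end{align*}
It remains to bound the last sum by $\sum_{j\in L}g(t_j)$. With $D$ and the $A_i^\flat$ fixed, this bound is linear in $g$. So it suffices to show that, for all $c\ge0$,
\begin{equation}\label{angle}
\psi(c):=\sum_i\Tr h_c(A_i^\flat)_D\le\sum_{j\in L}h_c(t_j).
\end{equation}
For $c=0$ this follows from \eqref{zero}. For $c\ge t_k$, part (i) applied to $h_c$ gives
$$
\psi(c)\le\sum_i\Tr h_c(A_i^\flat)\le\sum_{j\notin K}h_c(t_j)=\sum_{j\in L}h_c(t_j).
$$
On $[0,t_k]$ the function $\psi$ is convex and the right side of \eqref{angle} is affine in $c$. Since \eqref{angle} holds at both ends of this interval, it holds throughout.
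\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{convex}]
Keep the notation of Lemma \ref{keyconvex}. Fix $C>2x_1$ and let
$$
w_j(\eta)=\min\{x_j,\ \eta-jC\}.
$$
Then $w_j(0)<0$, and $w_j(\eta)=x_j$ for large $\eta$. By Lemma \ref{keyconvex}(i), Proposition \ref{split} applies. It yields a sum $Z=\sum U_iB_iU_i^*\ge0$ whose eigenvalues satisfy $0\le z_j\le x_j$. After a common unitary congruence, $Z\le g(T)$.

Let $1\le k\le n$, and take the tuple $(I;K)$ attached to $\theta=(k+\frac12)C$. An index $j>k$ in $K$ would give $z_j\le-C/2<0$, so $K\subset[k]$. If $j\in[k]\setminus K$, then $\eta_j-jC>C/2>x_j$, so $z_j=x_j$. By Lemma \ref{keyconvex}(ii),
$$
\|Z\|_{(k)}\ge z([k])=\beta(I)+x([k]\setminus K)\ge\|S\|_{(k)}.
$$
As $\Tr Z=\Tr S$, this shows $S\prec Z$.
\end{proof}

Any eigenvalue inequality for sums can now be applied to the middle terms of the two chains. Weyl's inequalities give:

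\begin{corollary}\label{weyl}
Let $A$, $B\ge0$, and let $a_j$, $b_j$, $t_j$ be the decreasingly ordered eigenvalues of $A$, $B$, $A+B$. For $f$ and $g$ as in Theorems \ref{concave} and \ref{convex}, and for all $k$,
\begin{align*}
\|f(A)+f(B)\|_{(k)}&\ge\sum_{j=1}^k\max\Big\{f(t_j),\ \max_{p+q=n+j}\big(f(a_p)+f(b_q)\big)\Big\},\\
\|g(A)+g(B)\|_{(k)}&\le\sum_{j=1}^k\min\Big\{g(t_j),\ \min_{p+q=j+1}\big(g(a_p)+g(b_q)\big)\Big\}.
\end{align*}
\end{corollary}

Keeping only $f(t_j)$ or $g(t_j)$ returns the theorems of Bourin--Uchiyama and Kosem. For an instance of strict improvement, take $f(t)=\sqrt t$, $k=2$, and two projections of rank $2$ in $\mathbb C^3$ whose sum has eigenvalues $2,\,1+c,\,1-c$ with $0<c<1$. Our lower bound is $2+\sqrt{1+c}$. Inequality \eqref{BU} gives $\sqrt2+\sqrt{1+c}$, and Weyl's inequalities alone give $3$.

We do not know whether, for $m=2$, the unitaries in Theorem \ref{concave} can also be made to satisfy the condition $U_1f(A_1)U_1^*\le f(A_1+A_2)$ of [2].

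\section{Inequalities for general matrices and block-matrices}

For normal $A$, $B$, Bourin [5] proved that $f(|A+B|)\prec_wf(|A|)+f(|B|)$. For all $A$, $B$ one has $f(|A+B|)\le Uf(|A|)U^*+Vf(|B|)V^*$ with suitable unitaries [7, Corollary 2.6]. These two facts cannot be merged as in Theorem \ref{concave}, even for Hermitian matrices and $f(t)=t$.

\begin{example}\label{ex}
Let
$$
A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
$$
Then $|A|+|B|={\rm diag}(2,1,1)$, and $|A+B|$ has eigenvalues $\sqrt2,\sqrt2,0$. Any $Z=U|A|U^*+V|B|V^*$ is a sum of two projections of rank $2$ in $\mathbb C^3$, so $\lambda_1(Z)=2$. If $Z\ge|A+B|$, then $\|Z\|_{(2)}\ge2+\sqrt2>3=\|\,|A|+|B|\,\|_{(2)}$.
\end{example}

The obstruction disappears when the dimension is doubled, and normality is then no longer needed. When matrices of different sizes are compared, the smaller one is padded with zeros.

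\begin{theorem}\label{general}
Let $A_1,\dots,A_m$ be arbitrary and let $f:[0,\infty)\to[0,\infty)$ be concave. There are $2n$-by-$n$ isometries $V_i$ such that $Z=\sum V_if(|A_i|)V_i^*$ satisfies
$$
f\Big(\Big|\sum_iA_i\Big|\Big)\oplus0\le Z
$$
and, for all symmetric norms,
$$
\|Z\|\le\Big\|\sum_if(|A_i|)\Big\|^{1/2}\,\Big\|\sum_if(|A_i^*|)\Big\|^{1/2}.
$$
In particular, $Z\prec\big(\sum f(|A_i|)\big)\oplus0$ when the $A_i$ are normal.
\end{theorem}

\begin{proof}
Put $X=\sum A_i$, $R=\sum f(|A_i|)$ and $L=\sum f(|A_i^*|)$. Replacing $f$ by its chord on a small interval $[0,\varepsilon]$ changes none of the matrices involved, so we may assume $f$ continuous. By density, and by compactness of the set of isometries, we may then assume that $X$ and the $A_i$ are invertible. The value $f(0)$ now plays no role, and we reset it to $0$, which preserves concavity.

Write $A_i=W_i|A_i|$ with $W_i$ unitary. For $0<p<1$ and $q=1-p$, consider the isometries and positive matrices
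$$
Y_i=\begin{pmatrix}\sqrt p\,W_i\\ \sqrt q\,\mathbf 1\end{pmatrix},\qquad
P_i=Y_i|A_i|Y_i^*=\begin{pmatrix}p|A_i^*|&\sqrt{pq}\,A_i\\ \sqrt{pq}\,A_i^*&q|A_i|\end{pmatrix}.
$$
Let $P=\sum P_i$, $J=\mathbf 1\oplus(-\mathbf 1)$ and $\mu=1/(2\sqrt{pq})\ge1$. Then
$$
\mu P\ge\mu(P-JPJ)=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
$$
so $\lambda_j(|X|)\le\mu\lambda_j(P)$ for $j\le n$ (for $p=1/2$ this is Tao's inequality [13]). By concavity, $f(\lambda_j(|X|))\le\mu f(\lambda_j(P))$.

The matrix $f(P_i)=Y_if(|A_i|)Y_i^*$ is unitarily congruent to $B_i=f(|A_i|)\oplus0$. Theorem \ref{concave} thus gives a sum $Z_p$ of unitary conjugates of the $B_i$ with $f(P)\le Z_p\prec\sum f(P_i)$. The last matrix is positive with diagonal blocks $pL$ and $qR$. Such a matrix is $C^*C$ with $C=(C_1\ \ C_2)$, and it is unitarily congruent to $CC^*=C_1C_1^*+C_2C_2^*$. Consequently
$$
\lambda_j(f(|X|)\oplus0)\le\mu\lambda_j(Z_p)\ \text{ for all }j,\qquad \|Z_p\|\le p\|L\|+q\|R\|.
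$$
For $p=1/2$ we have $\mu=1$, so by (H2) Proposition \ref{least} applies to $f(|X|)\oplus0$ and the $B_i$. It yields a single sum $Z$, of the required form, such that $Z\prec_w\mu Z_p$ for every $p$. Therefore
$$
\|Z\|\le\tfrac12\Big(\sqrt{p/q}\,\|L\|+\sqrt{q/p}\,\|R\|\Big),
$$
and we take the infimum over $p$.
\end{proof}

Theorem \ref{general} contains the norm inequality displayed in the abstract, which for $f(t)=t$ is inequality (4) of [7]. Bounds involving $\sum f(|A_i|)$ alone need in general a constant larger than $1$; for Schatten norms, see Li [12].

Finally, split a block-matrix into its diagonal and off-diagonal parts, as in [7, Section 3]. Theorem \ref{general} then gives:

\begin{corollary}
Let $A,B,C,D$ be arbitrary matrices of the same size and let $f:[0,\infty)\to[0,\infty)$ be concave. For all symmetric norms,
\begin{align*}
\left\|f\left(\left|\begin{pmatrix}A&B\\C&D\end{pmatrix}\right|\right)\right\|^2
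\le{}&\left\|\begin{pmatrix}f(|A|)+f(|C|)&0\\0&f(|B|)+f(|D|)\end{pmatrix}\right\|\\
&\times\left\|\begin{pmatrix}f(|A^*|)+f(|B^*|)&0\\0&f(|C^*|)+f(|D^*|)\end{pmatrix}\right\|.
\end{align*}
\end{corollary}

For normal blocks and $f(t)=t$, this is the estimate from which Theorems 3.1 and 3.2 of [7] are derived.

\section*{References}
{\small
\noindent[1] T.\ Ando and X.\ Zhan, Norm inequalities related to operator monotone functions, Math.\ Ann.\ 315 (1999) 771--780.

\smallskip\noindent[2] M.\ A.\ Aouichaoui and E.-Y.\ Lee, Solutions to some open problems in matrix analysis, arXiv:2609.20094 (2026).

\smallskip\noindent[3] J.\ S.\ Aujla and J.-C.\ Bourin, Eigenvalue inequalities for convex and log-convex functions, Linear Algebra Appl.\ 424 (2007) 25--35.

\smallskip\noindent[4] R.\ Bhatia, Matrix Analysis, Springer, New York, 1997.

\smallskip\noindent[5] J.-C.\ Bourin, A matrix subadditivity inequality for symmetric norms, Proc.\ Amer.\ Math.\ Soc.\ 138 (2010) 495--504.

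\smallskip\noindent[6] J.-C.\ Bourin and E.-Y.\ Lee, Averages over matrix unitary orbits and spectral order, arXiv:2606.15624 (2026).

\smallskip\noindent[7] J.-C.\ Bourin and M.\ Uchiyama, A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$, Linear Algebra Appl.\ 423 (2007) 512--518.

\smallskip\noindent[8] S.\ Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, Math.\ Oper.\ Res.\ 5 (1980) 186--196.

\smallskip\noindent[9] W.\ Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bull.\ Amer.\ Math.\ Soc.\ 37 (2000) 209--249.

\smallskip\noindent[10] A.\ A.\ Klyachko, Stable bundles, representation theory and Hermitian operators, Selecta Math.\ 4 (1998) 419--445.

\smallskip\noindent[11] T.\ Kosem, Inequalities between $\|f(A+B)\|$ and $\|f(A)+f(B)\|$, Linear Algebra Appl.\ 418 (2006) 153--160.

\smallskip\noindent[12] X.\ Li, Sharp concave-function transfer for Lee-type Schatten norm inequalities, arXiv:2608.25989 (2026).

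\smallskip\noindent[13] Y.\ Tao, More results on singular value inequalities of matrices, Linear Algebra Appl.\ 416 (2006) 724--729.

\smallskip\noindent[14] J.\ Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854 (2026).
}

\end{document}
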